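# The size of F-sets: Ford's conjecture on Pratt trees over large finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ford conjectured that the primes whose Pratt tree omits a given odd prime $r$ have counting function $x^{1-\delta_r+o(1)}$, where $\delta_r>0$ and $\delta_r\to0$. F-sets were introduced as the polynomial model for this problem. We prove the analogue of Ford's conjecture in $\mathbb F_q[X]$ for every sufficiently large odd $q$ and every omitted prime other than $X$. This gives non-trivial F-sets with more than $x^{1-\varepsilon}$ members of norm at most $x$, where earlier constructions gave $O(\log\log x)$. For every $q$, we also show that all non-trivial F-sets are thin by a power, and that some have infinite width.

## 1. Introduction

Consider sets of rational primes that contain, together with $p$, every prime factor of $p-1$. They arise in Carmichael's work on the totient function. Let $\mathcal P_r$ be the largest such set omitting the odd prime $r$. It consists of the primes whose Pratt tree does not contain $r$.

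Ford [Fo] proved that the counting function of $\mathcal P_r$ is $O(x^{1-c})$ for some $c=c(r)>0$. He conjectured that it is $x^{1-\delta_r+o(1)}$ for some $\delta_r>0$ [Fo, Conjecture 3], and further that $\delta_r\to0$ as $r\to\infty$. No $\mathcal P_r$ is known to be infinite. The difficulty is to find primes $p$ for which all prime factors of $p-1$ lie in a very thin set.

Andrade, Miller, Pratt and Trinh [AMPT] transferred the problem to $\mathbb F_q[X]$. From now on, *prime* means monic irreducible polynomial, and $|f|=q^{\deg f}$. An *F-set* is a set $A$ of primes that contains, together with $f$, every prime factor of $f-f(0)$. It is *non-trivial* if it omits some prime.

For a prime $\pi\ne X$, let $A_\pi$ be the largest F-set omitting $\pi$. Thus $X\in A_\pi$, and a prime $f\neq X$ lies in $A_\pi$ exactly when $f\ne\pi$ and all prime factors of $f-f(0)$ lie in $A_\pi$. Let $N_\pi(n)$ be the number of members of $A_\pi$ of degree $n$.

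**Previous results.** Infinite non-trivial F-sets were constructed in [AMPT] for primes $q\equiv2,5\pmod 9$, and by Ferraguti and Micheli [FM] for all $q$. Ferraguti and Micheli defined the *width* of an F-set (see §8) and conjectured that every width occurs for non-trivial F-sets. Infinite width was known for primes $q\equiv 2,5\pmod 9$, for $q\equiv5\pmod 8$, and for $q\equiv3\pmod4$ [FM, Theorem 5.1]. Giannoni [Gi] obtained every finite width for $q\ge4$.

The examples in these papers come from power substitutions or iteration, and have $O(\log n)$ members of degree at most $n$. Ford's conjecture predicts exponentially many. We prove this prediction.

**Theorem A.** *There are absolute constants $q_0$ and $C$ such that the following holds. For every odd prime power $q\ge q_0$ and every prime $\pi\ne X$ of $\mathbb F_q[X]$, there is a number $\delta_\pi$ such that*
$$N_\pi(n)=q^{(1-\delta_\pi+o(1))n}\qquad(n\to\infty),$$
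*and*
$$0<\delta_\pi\le\min\Big\{10^{-5},\ C\,\frac{\log\log|\pi|}{\log|\pi|}\Big\}.$$

The field is fixed as $n\to\infty$, and it may be a prime field. The positivity of $\delta_\pi$ follows from an analogue of Ford's theorem, valid over every finite field.

**Theorem B.** *For every $q$ and every non-trivial F-set $A$, there is $c>0$ such that $A$ has $O(q^{(1-c)n})$ members of degree $n$.*

We also settle the infinite-width case of the Ferraguti–Micheli conjecture. Together with [Gi], this proves their conjecture in full for $q\ge4$.

**Theorem C.** *For every $q$ there is a non-trivial F-set of infinite width.*

We do not compute $q_0$. Theorem A for small or even $q$, and positive finite widths for $q=2,3$, are not settled here.

**Method.** We know nothing in advance about the distribution of $A_\pi$. We therefore construct primes $1+Xb\prod t_d$ in which each factor ranges over an *arbitrary* set that may be thin by a power (Theorem 5). Such sets can be badly distributed in residue classes. Using two prime factors at every dyadic scale removes this obstruction. The resulting count loses only a factor $\exp(O(\log^2n))$. This is small enough both to sustain an induction and to force the growth exponent to exist.

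The analytic inputs are Sawin's theorem on primes in progressions [Sa] and a two-point Möbius estimate. We combine them as in the twin prime theorem of Sawin and Shusterman [SS]. Gou, Wang and Xu [GWX] recently extended that theorem to all large odd $q$. Our proof of the Möbius estimate in §3 follows their strategy, which uses cohomological inclusion–exclusion (compare [DH]). We claim no novelty for that step, and include it because we need general linear forms and uniformity in $q$. The proof of Theorem B adapts Ford's matrix method.

## 2. Notation and two estimates

Let $\mathcal M_n$ be the set of monic polynomials of degree $n$. Divisors are monic, and $\mu,\Lambda,\varphi$ have their usual meanings in $\mathbb F_q[X]$. A polynomial of degree $n$ has at most $2^n$ divisors.

In §§2–6, $q\ge q_0$ is odd. The letter $C$ denotes an absolute constant whose value may change. In particular, **$C$ never depends on $q$**.

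**Lemma 1 (Sawin).** *If $g$ is squarefree, $1\le\deg g\le n$ and $(a,g)=1$, then*
$$\Big|\sum_{f\in\mathcal M_n,\ f\equiv a\ (g)}\Lambda(f)-\frac{q^n}{\varphi(g)}\Big|\le C^nq^{(n-\deg g+1)/2}.$$

*Proof.* For a representation $\rho$ of $S_n$, [Sa, Theorem 1.7] bounds the corresponding discrepancy of the factorization function $F_\rho$ by
$$2\big(C_1(\rho)+C_2(\rho)\sqrt q\big)q^{(n-\deg g)/2},$$
with explicit $C_1,C_2$ independent of $q$. Apply this to $\Lambda=\sum_{i<n}(-1)^iF_{\wedge^i\mathrm{std}}$.

For these $\rho$, the representations defining $C_1,C_2$ embed in sums of at most $n+1$ spaces $\mathrm{Sym}^u\mathbb C^l\otimes\wedge^v\mathbb C^l$ with $u+v\le n$ and $l\le n$. They therefore have dimension at most $C^n$. The derivatives and binomial coefficients in the definitions cost at most $2^n$, so $|C_1|,|C_2|\le C^n$. Finally, the sum of $\Lambda(f)$ over $f\in\mathcal M_n$ coprime to $g$ is $q^n+O(n)$. ∎

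For $Z\neq 0$ put
$$\eta_j(Z)=\sum_{\substack{e\in\mathcal M_j\\(e,Z)=1}}\frac{\mu(e)}{\varphi(e)},\qquad
\mathfrak S(Z)=\prod_{P\mid Z}\Big(1-\frac1{|P|}\Big)^{-1}\prod_{P\nmid Z}\Big(1-\frac1{(|P|-1)^2}\Big).$$
We have $\mathfrak S(Z)\ge1/2$, and $1\le\mathfrak S(ZP)/\mathfrak S(Z)\le2$ for every prime $P$.

**Lemma 2.** *We have $|\eta_j(Z)|\le C2^{\deg Z}q^{(1-j)/2}$, and the same bound holds with $|e|$ in place of $\varphi(e)$. Moreover,*
$$\sum_j\eta_j(Z)=0,\qquad-\sum_jj\,\eta_j(Z)=\mathfrak S(Z).$$
*The number $\eta_j(Z)$ depends on $Z$ only through the multiset of degrees of its distinct prime factors.*

*Proof.* Since $\prod_P(1-u^{\deg P}/|P|)=1-u$,
$$\sum_j\eta_j(Z)u^j=(1-u)\prod_{P\mid Z}\Big(1-\frac{u^{\deg P}}{|P|}\Big)^{-1}\prod_{P\nmid Z}\Big(1-\frac{u^{\deg P}}{(|P|-1)(|P|-u^{\deg P})}\Big).$$
With $|e|$ in place of $\varphi(e)$, the last product is absent. For $|u|\le q^{1/2}$, the two products are bounded by $2^{\deg Z}$ and $C$ respectively. Cauchy's estimate gives the bound. The value and derivative at $u=1$ give the two identities, and the last assertion is clear from the formula. ∎

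## 3. The Möbius function on linear forms

**Proposition 3.** *Let $\nu\in\{1,2\}$ and $N\ge2$. For $i\le\nu$, let $A_i$ be monic of degree $n_i\le n$, and let $M_i\ne0$ satisfy $\deg M_i+N\le n_i$. If $\nu=2$, assume that $\Delta=A_1M_2-A_2M_1\ne0$. Then*
$$\Big|\sum_{\deg g<N}\ \prod_{i\le\nu}\mu(A_i+M_ig)\Big|\le C^nq^{3N/4+1}.$$

*Proof.* Put $\Delta=1$ if $\nu=1$. We may assume that each $\gcd(A_i,M_i)$ is squarefree, since otherwise the sum is zero. Cohomology is taken over $\overline{\mathbb F}_q$, and we omit Tate twists.

Let $V$ and $W$ be the affine spaces of polynomials of degree less than $N$ and less than $2n$. Identify $V$ with $V\times\{0\}\subset V\times W$. For $(g,w)\in V\times W$ put
$$f_i=A_i+M_ig,\qquad u_i=f_i'+M_iw,\qquad\Phi(g,w)=\prod_i\operatorname{Res}(f_i,u_i).$$
Here $\operatorname{Res}(f,u)=\prod_{f(x)=0}u(x)$, with roots counted with multiplicity.

Let $\mathcal L$ be the rank one $\mathbb Z_2$-sheaf on $\{\Phi\ne0\}$ given by the sign character of the cover $y^2=\Phi$, extended by zero to $V\times W$. Then $\mathcal L/2$ is the extension by zero of the constant sheaf $\mathbb F_2$.

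Pellet's formula states that $\mu(f)=(-1)^{\deg f}\chi(\operatorname{disc}f)$, where $\chi$ is the quadratic character. Hence our sum is, up to sign, the alternating trace of Frobenius on $H_c^*(V,\mathcal L)\otimes\mathbb Q_2$.

Put $\kappa=\lfloor N/2\rfloor$. We show that this cohomology vanishes in degrees at least $2N-\kappa+2$ and has total dimension at most $C^n$. Deligne's bound $q^{i/2}$ for the eigenvalues on $H_c^i$ [De] then gives the result.

*Step 1: bad points.* Call $x\in\mathbb A^1$ *bad* for $(g,w)$ if $f_i(x)=u_i(x)=0$ for some $i$. Thus $\Phi(g,w)=0$ exactly when there is a bad point. Badness means that
$$\big(x,\ g(x),\ g'(x)+w(x)\big)\in Y$$
for a fixed closed set $Y\subset\mathbb A^3$. The fibre of $Y$ over $x$ is finite unless some $M_i(x)=0$. It is never the whole plane, because $\gcd(A_i,M_i)$ is squarefree. Hence $\dim Y\le1$.

Let $Z_j$ be the variety of triples $(g,w,T)$, where $T$ is a set of $j$ distinct bad points. Let $Z_j^0$ be its fibre over $w=0$. For $j\le\kappa$, the values of $g$ and $g'$ at $j$ distinct points are independent linear forms on $V$. Therefore
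$$\dim Z_j^0\le N-j,\qquad Z_j\cong Z_j^0\times W\ \text{ over }W.\tag{1}$$
The isomorphism replaces $g$ by $g+I$, where $I$ is the unique polynomial of degree less than $2j$ with $I=0$ and $I'=w$ on $T$.

*Step 2: vanishing on $V\times W$.* Fix $g$, and suppose that $f_1$ has a root $x$ of odd multiplicity $e$ with $M_1(x)\Delta(x)\ne0$. If $\nu=2$, then $f_2(x)\ne0$, because $\Delta=f_1M_2-f_2M_1$.

The values of $w$ at the distinct roots of $\prod f_i$ are independent coordinates on $W$. So $\tau=u_1(x)$ is an affine coordinate, and $\Phi(g,\cdot)$ is $\tau^e$ times a function of the other coordinates. By the Künneth formula, $H_c^*(\{g\}\times W,\mathcal L)\otimes\mathbb Q_2=0$.

For every other $g$, either $f_1$ has at least $\kappa$ distinct multiple roots, or it has fewer than $\kappa$ distinct roots outside the zero set of $M_1\Delta$. Both loci have dimension at most $N-\kappa$, the first by (1). The Leray spectral sequence gives
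$$H_c^{i+4n}(V\times W,\mathcal L)\otimes\mathbb Q_2=0\qquad(i>2N-2\kappa).\tag{2}$$

*Step 3: comparison with $V$.* Let $\mathcal F$ be a constructible sheaf of $\mathbb Z/2^r$-modules on $V\times W$. Let $K$ be its compactly supported derived direct image on $W$. Cup product with the class of the point $0\in W$ gives a map $K_0[-4n]\to R\Gamma_c(W,K)$, and hence maps
$$G^i:H_c^i(V,\mathcal F)\longrightarrow H_c^{i+4n}(V\times W,\mathcal F).$$
These are compatible with long exact sequences. They are isomorphisms if $K$ is pulled back from a point.

Call $\mathcal F$ *$b$-stable* if $G^i$ is surjective for $i>b$ and injective for $i>b+1$. For an exact sequence $0\to\mathcal F'\to\mathcal F\to\mathcal F''\to0$, the four lemmas give:

* (a) if $\mathcal F'$ and $\mathcal F''$ are $b$-stable, so is $\mathcal F$;
* (b) if $\mathcal F''$ is $b$-stable and every $G^i$ is bijective for $\mathcal F$, then $\mathcal F'$ is $(b+1)$-stable.

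The map $Z_1\to V\times W$ is finite, since bad points are roots of the monic polynomial $\prod f_i$. Its alternating Čech complex with coefficients in $\mathbb F_2$ gives a sequence
$$0\to\mathcal L/2\to\mathcal F_0\to\mathcal F_1\to\cdots,$$
where $\mathcal F_j$ is the compactly supported direct image of $\mathbb F_2$ from $Z_j$. This sequence is exact: the stalk of $\mathcal F_\bullet$ is the augmented cochain complex of the simplex on the set of bad points.

By (1), every $G^i$ is bijective for $\mathcal F_j$ when $j\le\kappa$. The kernel of $\mathcal F_\kappa\to\mathcal F_{\kappa+1}$ is supported in codimension at least $\kappa$, both on $V\times W$ and on $V$. It is therefore $(2N-2\kappa)$-stable, since the relevant groups vanish.

Applying (b) $\kappa$ times shows that $\mathcal L/2$ is $(2N-\kappa)$-stable. By (a), so is $\mathcal L/2^r$. For $i\ge2N-\kappa+2$ we obtain injections
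$$H_c^i(V,\mathcal L)/2^r\hookrightarrow H_c^i(V,\mathcal L/2^r)\hookrightarrow H_c^{i+4n}(V\times W,\mathcal L/2^r).$$
By (2), the order of the last group is bounded independently of $r$. Hence $H_c^i(V,\mathcal L)\otimes\mathbb Q_2=0$.

*Step 4: Betti numbers.* Let $U_N=\{g:\Phi(g,0)\ne0\}$, a smooth affine variety. Choose successive generic affine hyperplane sections $U_N\supset\cdots\supset U_0$. Let $B_j$ be the total dimension of $H^*(U_j,\mathcal L)\otimes\mathbb Q_2$, so that $B_0\le1$.

These groups vanish in degrees above $j$. In degrees below $j$ they inject into those of $U_{j-1}$, by the affine weak Lefschetz theorem [Ka1, Corollary 3.4.1]. Their Euler characteristic equals $\chi(U_j)$, since $\mathcal L/2$ is constant on $U_j$. Thus
$$B_j\le2B_{j-1}+|\chi(U_j)|.$$

The variety $U_j$ is isomorphic to the variety of solutions $(g,a_i,b_i)$ of
$$a_if_i+b_if_i'=1,\qquad\deg a_i<n_i-1,\quad\deg b_i<n_i,$$
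with $g$ in the chosen affine subspace. This system has at most $5n$ variables and at most $4n$ equations, of degree at most two. By [Ka2, Theorem 12], a variety in $\mathbb A^a$ defined by $b$ such equations has total compactly supported Betti number at most $3\cdot4^{a+b}$. So $|\chi(U_j)|\le C^n$, and hence $B_N\le C^n$. Poincaré duality gives the same bound for $H_c^*$. ∎

## 4. A bilinear estimate

Let $n\ge n_0$, where $n_0$ is a large absolute constant. Put
$$R=\lfloor n/10^4\rfloor,\qquad m=\lfloor n/100\rfloor,\qquad k=n-1-m.$$
With $\lambda(d)=-\mu(d)\deg d$, we have $\Lambda=\Lambda^\sharp+\Lambda^\flat$, where
$$\Lambda^\sharp(f)=\sum_{d\mid f,\ \deg d\le R}\lambda(d),\qquad\Lambda^\flat(f)=\sum_{d\mid f,\ \deg d>R}\lambda(d).$$

**Proposition 4.** *If $T$ is any set of at least $q^{m/2}$ primes of degree $m$, then*
$$\sum_{b\in\mathcal M_k}\Big|\frac1{\#T}\sum_{a\in T}\Lambda^\flat(1+Xab)\Big|^2\le q^{k-R/3}.$$

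*Proof.* Expand the square. The diagonal contributes at most $C^nq^{k-m/2}$. Since $q_0$ and $n_0$ are large, it suffices to prove
$$\Big|\sum_{b\in\mathcal M_k}\Lambda^\flat(f_1)\Lambda^\flat(f_2)\Big|\le C^nq^{k-R/2},\qquad f_i=1+Xa_ib,\tag{3}$$
for distinct $a_1,a_2\in T$. Note that
$$a_2f_1-a_1f_2=a_2-a_1.\tag{4}$$
Expand $\Lambda^\flat(f_2)$ as a sum over squarefree $d\mid f_2$. Every such $d$ is coprime to $Xa_2$.

*Terms with $\deg d>3n/4$.* Put $y=f_2/d$. Then $\deg y<n/4$ and $\lambda(d)=-(n-\deg y)\mu(f_2/y)$. Passing to complementary divisors in the same way, write
$$\Lambda^\flat(f_1)=\sum_{x\mid f_1,\ \deg x\le n/2}\big(c_x+c_x'\mu(f_1/x)\big),$$
where $c_x,c'_x$ are independent of $b$ and at most $n$ in absolute value.

For fixed $x,y$, the conditions $x\mid f_1$ and $y\mid f_2$ are either inconsistent or define one class modulo $E=\operatorname{lcm}(x,y)$. In the latter case write $b=b_0+Eg$, where $b_0\in\mathcal M_k$ and $\deg g<N=k-\deg E$. We have $N\ge n/5$.

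Now $f_1/x$ and $f_2/y$ are linear forms in $g$ as in Proposition 3. By (4), their determinant is $XE(a_2-a_1)/(xy)\ne0$. Applying Proposition 3 with $\nu=1$ and $\nu=2$, the pair $x,y$ contributes at most $C^nq^{k+1-n/20}/|E|$. Since $\sum_{x,y}|E|^{-1}\le(n+1)^3$, the total is acceptable in (3).

In the remaining range $R<\deg d\le3n/4$, write $\Lambda^\flat(f_1)=\Lambda(f_1)-\Lambda^\sharp(f_1)$. We bound the two parts separately.

*The part with $\Lambda(f_1)$.* The terms with $a_1\mid d$ contribute at most $n^3q^{k-m}$, trivially.

If $(d,a_1-a_2)\ne1$ and $\Lambda(f_1)\ne0$, then by (4), $f_1$ is a power of a prime dividing $a_1-a_2$. This leaves at most $n$ values of $b$, which contribute at most $C^n$.

The other $d$ are coprime to $Z=Xa_1a_2(a_1-a_2)$. By (4), $f_1$ then runs over the members of $\mathcal M_n$ in one invertible class modulo the squarefree polynomial $Xa_1d$. The errors in Lemma 1 total at most
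$$C^nq^{(k+3n/4+1)/2}\le C^nq^{k-n/10}.$$
The main terms total
$$-\frac{q^n}{\varphi(Xa_1)}\sum_{R<j\le3n/4}j\,\eta_j(Z),$$
which is at most $C^nq^{k-R/2}$ in absolute value by Lemma 2.

*The part with $\Lambda^\sharp(f_1)$.* Expand it over squarefree $x\mid f_1$ with $\deg x\le R$, so that $(x,Xa_1)=1$. Write $e=(x,d)$ and $d=ed'$, so that $(d',Xa_2x)=1$.

The conditions $x\mid f_1$ and $d\mid f_2$ are consistent exactly when $e\mid a_1-a_2$. They then hold for exactly $q^k/|xd'|$ values of $b$, because $\deg(xd')\le k$. For fixed $e$ and $x$, Lemma 2 gives
$$\Big|\sum_{d'}\frac{\lambda(ed')}{|d'|}\Big|\le C^nq^{-R/2}|e|^{1/2}.$$
Also $\sum_{x:\,e\mid x}|\lambda(x)|/|x|\le n^2/|e|$, and there are at most $2^n$ choices of $e$. This proves (3). ∎

## 5. Primes in thin product sets

Put $\delta=10^{-5}$. Call a subset of $\mathcal M_d$ *large* if it has at least $q^{(1-\delta)d}/(4d)$ members.

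Choose $J$ with $2R\le2^J<4R$, and put
$$\mathcal D(n)=\{m\}\cup\{2^j,\ 2^j+1:1\le j\le J\},\qquad n^*=n-1-\sum_{d\in\mathcal D(n)}d.$$
The listed degrees are distinct, and there are $O(\log n)$ of them. Summing a geometric series gives
$$\sum_{d\in\mathcal D(n)}\sqrt d\le\frac{\sqrt n}{10}+20\sqrt R\le\frac{\sqrt n}2.\tag{5}$$
In particular $n/2\le n^*<n$.

**Theorem 5.** *Let $n\ge n_0$. For each $d\in\mathcal D(n)$, let $T_d$ be any large set of primes of degree $d$. Let $B$ be any large subset of $\mathcal M_{n^*}$. Then the number of distinct primes of the form*
$$1+Xb\prod_{d\in\mathcal D(n)}t_d\qquad(b\in B,\ t_d\in T_d)$$
*is at least $1+e^{-C\log^2n}\,\#B\prod_d\#T_d$.*

*Proof.* Choose $b$ and the $t_d$ independently and uniformly, and put $s=Xb\prod t_d$. Each value of $s$ arises in at most $n^{\#\mathcal D(n)}\le e^{C\log^2n}$ ways. There are at most $2q^{n/2}$ proper prime powers of degree $n$, while $\#B\prod\#T_d\ge q^{0.9n}$. It therefore suffices to prove
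$$\mathbb E\,\Lambda(1+s)\ge1/10.\tag{6}$$

The random polynomial $s/(Xt_m)\in\mathcal M_k$ is independent of $t_m$. It takes each value with probability at most
$$q^{-k+\delta n}e^{C\log^2n}\le q^{-k+R/6}.$$
Cauchy–Schwarz and Proposition 4 give $|\mathbb E\,\Lambda^\flat(1+s)|\le q^{-R/12}$. So (6) will follow once we show that $\mathbb E\,\Lambda^\sharp(1+s)\ge1/8$.

We have $1_{d\mid1+s}=\varphi(d)^{-1}\sum_{\chi\bmod d}\chi(-s)$. Grouping the characters by conductor gives
$$\Lambda^\sharp(1+s)=\sum_{\ell=0}^R\Sigma_\ell(s),\qquad
\Sigma_\ell(s)=\sum_{r\in\mathcal M_\ell}\frac{\mu(r)}{\varphi(r)}\,\sigma_r(s)\sum_{\chi\bmod r}^{*}\chi(-s).$$
Here the star restricts to primitive characters, and
$$\sigma_r(s)=-\sum_{j\le R-\ell}(\ell+j)\,\eta_j(rs).$$

If $\ell\le R/2$, Lemma 2 gives $|\sigma_r(s)-\mathfrak S(rs)|\le C^nq^{-R/4}\le1/4$. If $\ell>R/2$, the trivial bound $|\eta_j|\le2^j$ gives $|\sigma_r(s)|\le2\cdot4^\ell$. Consequently,
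$$\Sigma_0(s)\ge\tfrac12\mathfrak S(s),\qquad|\sigma_r(s)|\le4^{\ell+1}\mathfrak S(s)\quad(0\le\ell\le R).\tag{7}$$

Fix $1\le\ell\le R$. Choose $j\le J$ with $2\ell\le2^j<4\ell$, and put $d=2^j$ and $d'=2^j+1$. Distinct primitive characters with conductors of degree $\ell$ are orthogonal on $\mathcal M_d$, since $\mathcal M_d$ is equidistributed modulo any polynomial of degree $2\ell$. By Bessel's inequality, every subset $T'\subseteq T_d$ satisfies
$$\sum_{r\in\mathcal M_\ell}\ \sum_{\chi\bmod r}^*\Big|\frac1{\#T_d}\sum_{t\in T'}\chi(t)\Big|^2\le\frac{q^d}{\#T_d}\le16\ell\,q^{4\delta\ell}.\tag{8}$$
The same holds for $d'$.

Write $s=s_0t_dt_{d'}$, and condition on all the variables other than $t_d,t_{d'}$. Split $T_d\times T_{d'}$ into four product sets, according to whether each of the two primes divides $s_0$. These primes are distinct, and their degrees are too large for them to divide $r$. By the last assertion of Lemma 2, $\sigma_r(s)$ is constant on each of the four sets. By (7), it is at most $4^{\ell+2}\mathfrak S(s_0)$ in absolute value.

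On each set the character sum factors. Apply Cauchy–Schwarz and (8), and use $\varphi(r)\ge(q-1)^\ell$ and $\mathfrak S(s_0)\le\mathfrak S(s)$. This gives
$$|\mathbb E\,\Sigma_\ell(s)|\le1024\,\ell\,\Big(\frac{4q^{4\delta}}{q-1}\Big)^\ell\,\mathbb E\,\mathfrak S(s).$$
For $q\ge q_0$, the sum of these bounds over $\ell\ge1$ is at most $\frac14\mathbb E\,\mathfrak S(s)$. By (7),
$$\mathbb E\,\Lambda^\sharp(1+s)\ge\tfrac14\mathbb E\,\mathfrak S(s)\ge\tfrac18.\qquad∎$$

## 6. Proof of Theorem A

Put $D(n)=n-\log_qN_\pi(n)\in[0,\infty]$ and $\gamma(n)=D(n)/n$. Call a degree $n$ *good* if $A_\pi\cap\mathcal M_n$ is large.

**Lemma 6.** *There is an absolute constant $h_0$ such that, if $h\ge h_0$, $n\ge h^4$, and all positive degrees below $n$ are good, then*
$$\gamma(n)\le\gamma(h)+48\,\frac{\log h}h.$$

*Proof.* Take $h_0\ge n_0$. Suppose first that $n\le h^{20}$, and put $\gamma'=\gamma(h)+20(\log h)/h$.

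Let $S_i$ be the set of members of $\mathcal M_i$ whose prime factors all lie in $A_\pi$. Multiplying $a=\lfloor i/h\rfloor$ members of $A_\pi$ of degree $h$ by a power of $X$ shows that $\#S_i\ge N_\pi(h)^a/a!$. Hence
$$i-\log_q\#S_i\le\gamma'i+h\qquad(i\le n).$$

For $h<j\le n$, apply Theorem 5 in degree $j$ with $T_d=A_\pi\cap\mathcal M_d$ and $B=S_{j^*}$. These sets are large, since $B\supseteq A_\pi\cap\mathcal M_{j^*}$. Every prime produced, except possibly $\pi$ itself, belongs to $A_\pi$. Therefore
$$D(j)\le\gamma'j^*+h+\sum_{d\in\mathcal D(j)}D(d)+C\log^2j.\tag{9}$$
If $h_0$ is large enough, then $C\log^2j\le h$.

We claim that $D(j)\le\gamma'j+4h\sqrt j$ for all $j\le n$. For $j\le h$, this holds because $N_\pi(j)\ge1$. For $j>h$, induction with (5) and (9) gives
$$D(j)\le\gamma'j+2h\sqrt j+2h,$$
which proves the claim. Since $n\ge h^4$, it follows that $\gamma(n)\le\gamma(h)+24(\log h)/h$.

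For general $n$, repeatedly replace $n$ by $\lfloor n^{1/4}\rfloor$ until it is at most $h^{20}$. This gives a chain $h=l_0<l_1<\cdots<l_r=n$ with $l_i^4\le l_{i+1}\le l_i^{20}$. Apply the first case to each step, and use $\sum_i(\log l_i)/l_i\le2(\log h)/h$. ∎

To start the induction, let $\beta_jq^j$ be the number of primes of degree $j$ outside $A_\pi$. Each of them, other than $\pi$, has the form $c+XPt$, where $c\in\mathbb F_q$, $t$ is monic, and $P\notin A_\pi$ is a prime of degree $i<j$. For a given $P$ there are $q^{j-i}$ such polynomials. So
$$\beta_j\le\sum_{i<j}\beta_i+\frac{1_{j=\deg\pi}}{|\pi|},\qquad\text{and hence}\qquad\beta_j\le\frac{2^j}{|\pi|}.$$

Put $L=\lfloor\frac12\log_2|\pi|\rfloor$. Since $|\pi|\ge q_0$, we may assume that $L$ exceeds any given absolute constant. For $j\le L$ we have $\beta_j\le2^{-L}\le1/(4j)$. There are at least $q^j/(2j)$ primes of degree $j$, so
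$$N_\pi(j)\ge\frac{q^j}{4j},\qquad\gamma(j)\le\frac{\log4j}j\qquad(1\le j\le L).\tag{10}$$
In particular, every degree up to $L$ is good.

Take $h=\lfloor L^{1/4}\rfloor$. If $n>L$ and all smaller degrees are good, then Lemma 6 and (10) give
$$\gamma(n)\le\frac{\log4h+48\log h}h\le\delta.$$
So $n$ is good. By induction, every degree is good.

Lemma 6 now applies to every $h\ge h_0$, and gives
$$\limsup_{n\to\infty}\gamma(n)\le\gamma(h)+48\,\frac{\log h}h.$$
Taking the lower limit in $h$ shows that $\delta_\pi=\lim\gamma(n)$ exists. We have seen that $\delta_\pi\le\delta$. The choice $h=L$ gives $\delta_\pi\le C(\log L)/L$. Finally, $\delta_\pi>0$ by Theorem B, which we prove next. ∎

## 7. Proof of Theorem B

Now $q$ is arbitrary, and constants may depend on $q$ and $A$. We may assume that $A$ is nonempty, so that $X\in A$. Fix a prime $\pi\notin A$, and let $S$ be the multiplicative monoid generated by $A$.

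*Step 1: a sieve bound.* No prime $P\equiv1\pmod{X\pi}$ belongs to $A$. By the prime polynomial theorem in progressions, these primes have density $\theta=1/\varphi(X\pi)$.

A member of $A$ of degree $n\ge2$ and constant term $c$ avoids the class $0$ modulo every prime of degree at most $n/2$. It also avoids the nonzero class $c$ modulo every prime $P\equiv 1\pmod{X\pi}$. Selberg's upper bound sieve (see [We]) gives $\#(A\cap\mathcal M_n)\ll q^n/n^{1+\theta}$. Hence
$$K:=\prod_{P\in A}(1-|P|^{-1})>0.$$

There are $\phi(q^n-1)/n\gg q^n/(n\log n)$ primitive polynomials of degree $n$, where $\phi$ is Euler's function on integers. The sum of their reciprocal norms diverges. So we can fix a prime $\varpi\notin A$ such that $X$ generates $(\mathbb F_q[X]/\varpi)^\times$.

*Step 2: a contracting matrix.* Let $Q$ be the product of the members of $A$ of degree at most $z$, where $z\geq1$. Put
$$\Omega=\{a\in(\mathbb F_q[X]/Q\varpi)^\times:\ a\not\equiv a(0)\bmod\varpi\}.$$
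The value $a(0)$ is well defined because $X\mid Q$. Every member of $A$ of degree greater than $z$ reduces into $\Omega$. For $a,b\in\Omega$ define
$$M(a,b)=\sum_{\substack{t\in XS\\ ta\equiv b-b(0)\ (Q\varpi)}}\frac1{|t|}.$$

Fix $b$ and put $d=\gcd(b-b(0),Q)$, which is a multiple of $X$. For a given $t$, the congruence has $\varphi(d)$ invertible solutions $a$ if $\gcd(t,Q)=d$, and none otherwise. If all invertible $a$ were allowed, the column sum would therefore be
$$\varphi(d)\sum_{t\in S,\ (t,Q)=d}|t|^{-1}=\prod_{P\in A,\ \deg P>z}(1-|P|^{-1})^{-1}.$$
This tends to $1$ as $z\to\infty$.

Choose $0\le j\le|\varpi|-2$ with $dX^j\equiv b-b(0)\pmod\varpi$. For $t=dX^j$, every solution has $a\equiv1\pmod\varpi$. Exactly $\varphi(d)/(q-1)$ of these solutions have $a(0)=1$, and so lie outside $\Omega$. This lowers the column sum by at least $Kq^{-|\varpi|}$, which is independent of $z$ and $b$.

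We may thus fix $z$ so that all column sums of $M$ are at most some $\rho<1$. Choose $\rho<\rho_1<\rho_2<1$. The vector $v=\sum_{r\ge0}\rho_1^{-r}M^r\mathbf 1$ satisfies
$$v\ge1,\qquad Mv\le\rho_1v.$$
Let $v_*$ be its largest entry.

*Step 3: passing beyond $u=1/q$.* For $y\ge z$, let $S^{(y)}$ be the monoid generated by the members of $A$ of degree at most $y$. The series $\sum_{t\in S^{(y)}}u^{\deg t}$ converges for $0<u<1$. Define $M_{y,u}$ like $M$, but with $t\in XS^{(y)}$ and weight $u^{\deg t}$.

Put $C'=4qv_*/K$, and fix $0<\xi\le1/2$ with $C'\xi\le(1-\rho_2)/2$. Since $\sum_{t\in S}|t|^{-1}=1/K$, we can choose first $y$ large, and then $u>1/q$ close to $1/q$, so that
$$qv_*\sum_{t\in S^{(y)},\ \deg t>y}u^{\deg t}\le\frac{1-\rho_2}2\,\xi,\qquad
\sum_{t\in S^{(y)}}u^{\deg t}\le\frac2K,\qquad M_{y,u}v\le\rho_2v.$$

Let
$$x_n=\sum_{f\in A,\ y<\deg f\le n}v(f)\,u^{\deg f}.$$
Each $f$ in this sum has the form $f(0)+tg_1\cdots g_j$, where $t\in XS^{(y)}$, $g_i\in A$ and $y<\deg g_i<n$. Suppose that $x_{n-1}\le\xi$. Separating the cases $j=0$, $j=1$ and $j\ge2$ gives
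$$x_n\le\frac{1-\rho_2}2\,\xi+\rho_2x_{n-1}+C'x_{n-1}^2\le\xi.$$
Since $x_y=0$, we have $x_n\le\xi$ for all $n$. So $A$ has $O(u^{-n})$ members of degree $n$, and $u^{-1}<q$. ∎

## 8. Proof of Theorem C

Given an F-set, delete every member that divides no $g-g(0)$ with $g$ in the set, and repeat. The *width* is the least number of rounds after which the set is finite, or $\infty$ if there is no such number.

For $q=2,3$, Theorem C is contained in [FM, Theorem 5.1(b)]. Let $q\ge4$. There is a prime number $\ell\mid q-1$ such that $\ell$ is odd or $q\equiv1\pmod4$. For such $\ell$, every prime factor of $Y^{\ell^j}-1$ in $\mathbb F_q[Y]$ has the form $Y^{\ell^t}-\zeta$ with $\zeta\in\mathbb F_q^\times$ [Gi, Lemmas 3.2 and 3.5].

Put $Y=X+1$, and let $A$ be the set of all these factors, for $j\ge0$. If $g=(X+1)^{\ell^t}-\zeta\in A$, then
$$g-g(0)=(X+1)^{\ell^t}-1.$$
So $A$ is an F-set, and it omits $X+1$.

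The polynomials $Y^{\ell^j}-1$ are squarefree, so $A$ is infinite and arbitrarily large values of $t$ occur. Every member of $A$ divides $(X+1)^{\ell^t}-1$ for all large $t$. Hence no member is ever deleted, and the width is infinite. ∎

## References

[AMPT] J. Andrade, S. J. Miller, K. Pratt, M.-T. Trinh, *Special sets of primes in function fields*, Integers 14 (2014), A18.

[DH] R. Das, S. Howe, *Cohomological and motivic inclusion–exclusion*, Compos. Math. 160 (2024).

[De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980), 137–252.

[FM] A. Ferraguti, G. Micheli, *On the existence of infinite, non-trivial F-sets*, J. Number Theory 168 (2016); arXiv:1602.06608.

[Fo] K. Ford, *Sieving very thin sets of primes, and Pratt trees with missing primes*, Int. Math. Res. Not. (2014); arXiv:1212.3498.

[Gi] A. Giannoni, *F-sets of arbitrary finite width*, arXiv:2609.05305.

[GWX] H. Gou, V. Y. Wang, M. W. Xu, *Landau's problems through ratios of L-functions*, arXiv:2611.18825.

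[Ka1] N. M. Katz, *Affine cohomological transforms, perversity, and monodromy*, J. Amer. Math. Soc. 6 (1993), 149–222.

[Ka2] N. M. Katz, *Sums of Betti numbers in arbitrary characteristic*, Finite Fields Appl. 7 (2001), 29–44.

[Sa] W. Sawin, *Square-root cancellation for sums of factorization functions over squarefree progressions in $\mathbb F_q[t]$*, Acta Math. 233 (2024), 285–418. Numbering follows arXiv:2102.09730.

[SS] W. Sawin, M. Shusterman, *On the Chowla and twin primes conjectures over $\mathbb F_q[T]$*, Ann. of Math. 196 (2022), 457–506.

[We] W. A. Webb, *Sieve methods for polynomial rings over finite fields*, J. Number Theory 16 (1983), 343–355.
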